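\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
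\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{On the order of the penultimate Hodge class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the order of the Hodge class $\lambda_{g-1}$ from above and below, both in the integral Chow ring and in the integral cohomology of the moduli stack of smooth curves of genus $g$. Outside an explicit list of exceptions, its $p$-part is that of the product of the denominators of $\zeta(1-2g)$ and $\zeta(3-2g)$. The upper bound comes from covers with dihedral, tetrahedral and icosahedral monodromy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda_1,\ldots,\lambda_g$ be the Chern classes of the Hodge bundle on the moduli stack $\Mg$ of smooth complex curves of genus $g\geq 2$. The last two of them vanish with rational coefficients, by Mumford's expression for the $\lambda_i$ in terms of kappa classes \cite{Mum83} and Looijenga's vanishing theorem \cite{Loo95}. The class $\lambda_{g-2}$ does not \cite{FP00}. So $\lambda_g$ and $\lambda_{g-1}$ are torsion elements of the integral Chow ring, and one may ask for their orders. For $\lambda_g$, this question was studied by Mislin \cite{Mis94} in the cohomology of the mapping class group and by Ekedahl and van der Geer \cite{EvdG04} on the moduli stack $\mathcal{A}_g$ of principally polarized abelian varieties. Bishop and Zeng \cite{BZ26} have recently shown that the order of $\lambda_g$ on $\Mg$ is the denominator of $\zeta(1-2g)$.

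Much less is known about $\lambda_{g-1}$. Its order is $10$ in genus two (see \cite{Vis98}), and genus three is covered by Bishop's computation of the integral Chow ring of $\mathcal{M}_3$ \cite{Bis26}. For general $g$, we know of no explicit bound in the literature. One difficulty is that $\lambda_{g-1}$ has infinite order on $\mathcal{A}_g$ (see \cite[\S 1]{FvdG04}), so that no bound can be pulled back along the Torelli map.

In this note we give upper and lower bounds in every genus. They determine the $p$-part of the order except in a few situations, which are listed below.

\subsection{Main result}
Let $v_p$ denote the $p$-adic valuation and $\varphi$ Euler's function. For an even integer $n>0$, let
$$D_n:=\prod_{(p-1)\mid n}p^{1+v_p(n)}$$
be the denominator of $\zeta(1-n)$. If $p$ is odd, then $v_p(D_n)$ is the least value of $v_p(c^n-1)$ over the integers $c$ prime to $p$, and this value is attained at every primitive root modulo $p^2$. We define an odd integer $\Delta_g$ by allowing only three values of $c$:
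$$v_p(\Delta_g):=\min\big\{v_p(c^{2g}-1)\;\big|\;c\in\{2,3,5\},\ c\neq p\big\}\qquad(p\text{ odd}).$$
Thus $\Delta_g$ is a multiple of the odd part of $D_{2g}$. The two have the same $p$-part whenever $p<241$ or $g\leq 35$ (Lemma \ref{smallprimes}).

\begin{theoremx}[Theorem \ref{mainresult}]\label{mainintro}
Let $g\geq 2$ and let $N$ be the order of $\lambda_{g-1}$ in either $\CH^{g-1}(\Mg)$ or $\HH^{2g-2}(\Mg,\ZZ)$.
\begin{enumerate}[(a)]
\item The odd part of $N$ divides $D_{2g-2}\,\Delta_g$, and $v_2(N)\leq 4+3\lfloor\log_2 g\rfloor$.
\item Let $p$ be an odd prime. Then $v_p(N)\geq\min\{2,v_p(D_{2g})\}$ unless $(p,g)=(3,2)$, and $v_p(N)\geq k$ whenever $\varphi(p^k)$ is a proper divisor of $2g-2$. Moreover $v_2(N)\geq v_2(2g-2)$.
\item Let $p\geq5$ be a prime such that $v_p(\Delta_g)=v_p(D_{2g})\leq2$ and $2g-2$ is not of the form $\varphi(p^k)$. Then
$$v_p(N)=v_p(D_{2g}D_{2g-2}).$$
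\end{enumerate}
\end{theoremx}

For instance, the prime-to-$6$ part of $N$ is $55$, $85$, $455$ and $145$ for $g=5$, $8$, $13$ and $14$ respectively. The theorem also implies that $\log N=o(g)$ (Corollary \ref{growth}). It stops short of a formula for $N$. The valuation $v_p(N)$ is in general only bounded when $p\leq3$, when $v_p(D_{2g})\geq3$, when $2g-2=\varphi(p^k)$, and when $v_p(\Delta_g)>v_p(D_{2g})$.

The proof of the upper bound has two precedents. Ekedahl and van der Geer \cite[\S3]{EvdG04} bound the order of $\lambda_g$ by adjoining a torsion line bundle, comparing it with the trivial bundle in $K$-theory and taking a trace. Such a comparison also appears in \cite[Lemma 2.3]{BZ26}. Faber and van der Geer \cite[Corollary 3.2]{FvdG04} identify $\lambda_{g-1}$ rationally with the top Hodge class of the Prym variety of an \'etale double cover. An integral form of their identification, combined with \cite[Corollary 2.11]{BZ26}, would give the bound $(2^{2g}-1)D_{2g-2}$ away from $2$. The factor $2^{2g}-1$ is however much larger than the lower bound in (b).

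To reduce it, we work with bundles of rank two. To such a bundle $V$ on a family of curves we attach a class $\mu(V)$ of codimension $g-1$ on the base. It vanishes when $V$ is fibrewise stable and equals $\pm2\lambda_{g-1}$ when $V$ is trivial. A bundle with finite irreducible monodromy group $G$ is stable, yet it has the class of the trivial bundle in $K$-theory once $|G|$ is inverted. So away from $|G|$, the class $\lambda_{g-1}$ is killed by the number of connected $G$-covers of a curve. Dihedral groups recover the bound above. When $p\geq7$ and $p\nmid D_{2g-2}$, the binary tetrahedral and icosahedral groups show that $3^{2g}-1$ and $5^{2g}-1$ also kill $\lambda_{g-1}$ locally at $p$. The lower bound is obtained by restriction to cyclic groups of automorphisms, as is done for $\lambda_g$ in \cite[\S4]{EvdG04}.

\section{Mumford classes}

This section constructs the class $\mu(V)$ and computes it in the cases needed later. The class is a relative form of the first Mumford relation for bundles of rank two \cite[\S9]{AB83}. It may also be viewed as the direct image of the virtual class of a Quot scheme \cite{MO07}. We use no result from either source. Some care is required because the universal Jacobian need not carry a Poincar\'e bundle.

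Throughout, a \emph{variety} is a smooth quasi-projective $\CC$-scheme of pure dimension. A \emph{family} is a smooth projective morphism $\pi:C\to S$ to a variety, whose fibres are connected curves of genus $g\geq2$. We write $\omega$ for its relative canonical bundle, $\EE:=\pi_*\omega$ for its Hodge bundle and $\lambda_i:=c_i(\EE)$. Thus $R^1\pi_*\OO=\EE^\vee$. The same symbols are used after base change. The Grothendieck ring of vector bundles on $X$ is $K^0(X)$, and $M_{(p)}:=M\otimes\ZZ_{(p)}$ for an abelian group $M$.

\subsection{Twisted bundles}
Fix a family $\pi:C\to S$. Let $J\to S$ be its Jacobian and $\JJ$ the stack of line bundles of fibre degree zero. Then $\JJ\to J$ is a $\mathbb{G}_m$-gerbe, and there is a universal line bundle $\LL$ on $C\times_S\JJ$. By a \emph{twisted bundle} we mean a vector bundle on $\JJ$ on which the inertia group $\mathbb{G}_m$ acts with weight one.

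Let $A$ be a twisted bundle of rank $a\geq1$, and let $P_A\to\JJ$ be the complement of the zero section in its total space. \'Etale locally on $J$, the stack $P_A$ is $J\times\PP^{a-1}$. Its relative anticanonical bundle is ample over $J$. Hence $P_A$ is a variety, and the map $q_A:P_A\to S$ is smooth and projective of relative dimension $g+a-1$. The pullback of $A$ to $P_A$ has a tautological nowhere vanishing section. The Euler sequence and the identification $\mathrm{Lie}(J/S)=\EE^\vee$ give
\begin{equation}\label{tangent}
[T_{P_A/S}]=[A]-1+[\EE^\vee]\in K^0(P_A).
\end{equation}
If $B$ is a twisted bundle of rank $b$, we pull it back to $P_A$ and set
$$\gamma(A,B):=q_{A,*}\,c_b(B)\in\CH^{b-a+1-g}(S).$$

\begin{lemma}\label{stabilization}
We have $\gamma(A\oplus W,B\oplus W)=\gamma(A,B)$ for every twisted bundle $W$.
\end{lemma}

\begin{proof}
The $W$-component of the tautological section on $P_{A\oplus W}$ is a regular section with zero scheme $P_A$. So the top Chern class of $W$ is $[P_A]$, and the projection formula applies.
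\end{proof}

\subsection{The class of a rank two bundle}
Let $V$ be a vector bundle on $C$ of rank two and fibre degree zero. For $n\geq2$ large, $V^\vee\otimes\omega^n$ is relatively generated by global sections and has no higher direct image. Dualizing the evaluation map gives an exact sequence of vector bundles
$$0\to V\to V_0\to V_1\to0$$
in which $V_0$ is the tensor product of $\omega^n$ with a bundle pulled back from $S$. On each fibre, $\HH^1(V_0\otimes L)=0$ for every line bundle $L$ of degree zero, and hence $\HH^1(V_1\otimes L)=0$ as well. Therefore
$$A:=\pi_*(V_0\otimes\LL),\qquad B:=\pi_*(V_1\otimes\LL)$$
are twisted bundles whose formation commutes with base change, and the complex $A\to B$ represents $R\pi_*(V\otimes\LL)$. We call it a \emph{presentation} for $V$. Its ranks satisfy $b-a=2g-2$ by Riemann--Roch.

\begin{definition}
The \emph{Mumford class} of $V$ is $\mu(V):=\gamma(A,B)\in\CH^{g-1}(S)$.
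\end{definition}

The next result, applied with $V'=V$ and all $p$, shows that $\mu(V)$ is independent of the presentation.

\begin{proposition}[Invariance]\label{invariance}
Let $V$, $V'$ be bundles of rank two and fibre degree zero, with presentations $A\to B$ and $A'\to B'$. If $[V]=[V']$ in $K^0(C)_{(p)}$, then $\gamma(A,B)=\gamma(A',B')$ in $\CH^{g-1}(S)_{(p)}$.
\end{proposition}

\begin{proof}
Let $P:=P_{A\oplus A'}$. The bundles $B\oplus A'$ and $B'\oplus A$ on $P$ have the same rank. By Lemma \ref{stabilization}, it suffices to show that they have the same Chern classes in $\CH^*(P)_{(p)}$. Their difference in $K^0(P)$ is
$$x=R\pi_*\big(([V']-[V])\cdot[\LL]\big),$$
where $\LL$ is pulled back to the variety $C\times_SP$. So $mx=0$ for some $m$ prime to $p$, and $c(x)^m=1$. If $c_1(x),\ldots,c_{i-1}(x)$ vanish in $\CH^*(P)_{(p)}$, this equation reads $mc_i(x)=0$ in degree $i$. Hence $c(x)=1$ in $\CH^*(P)_{(p)}$ by induction.
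\end{proof}

The map $A\to B$ sends the tautological section on $P_A$ to a section of $B$. Let $Z_V\subset P_A$ be its zero scheme. For an $S$-scheme $T$, the set $Z_V(T)$ consists of the isomorphism classes of pairs $(L,\sigma)$, where $L$ is a line bundle of fibre degree zero on $C_T$ and $\sigma$ is a section of $V\otimes L$ that is not identically zero on any geometric fibre. A bundle with a nowhere vanishing section has trivial top Chern class, so we obtain the following.

\begin{proposition}[Vanishing]\label{vanishing}
If $\HH^0(C_s,V_s\otimes L)=0$ for all $s\in S(\CC)$ and all line bundles $L$ of degree zero on $C_s$, then $\mu(V)=0$.
\end{proposition}

\subsection{Split bundles}
Suppose that $Z=Z_V$ is smooth over $S$. Its normal bundle in $P_A$ is then a subbundle of $B|_Z$. Let $Q$ denote the quotient. By the excess intersection formula \cite[Theorem 6.3, Proposition 14.1]{Ful98}, $\mu(V)$ is the direct image in $S$ of the top Chern class of $Q$. By (\ref{tangent}),
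\begin{equation}\label{excess}
[Q]=-[R\pi_*(V\otimes\LL)]+1-[\EE^\vee]+[T_{Z/S}]\in K^0(Z).
\end{equation}

\begin{proposition}\label{split}
\begin{enumerate}[(a)]
\item $\mu(\OO\oplus\OO)=(-1)^{g-1}\,2\lambda_{g-1}$.
\item If $\eta$ is a line bundle on $C$ which is non-trivial on every fibre and satisfies $\eta^2\simeq\OO$, then $\mu(\OO\oplus\eta)=2c_{g-1}(R^1\pi_*\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that a non-zero section of a line bundle of degree zero on a curve vanishes nowhere.

(a) A $T$-point of $Z$ is a line bundle $L$ with two sections, one of which trivializes $L$ locally on $T$. So $L$ and its sections are pulled back from $T$. Thus $Z=\PP^1\times S$, and $\LL$ restricts to the pullback of $\OO(1)$. Let $h:=[\OO(1)]$. Since $[T_{Z/S}]=2h-1=h^2$, formula (\ref{excess}) gives
$$[Q]=2h\big([\EE^\vee]-1\big)+1-[\EE^\vee]+2h-1=h^2[\EE^\vee].$$
Hence $c_g(Q)=c_g(\EE^\vee)+2c_1(\OO(1))\,c_{g-1}(\EE^\vee)$, whose direct image is $2c_{g-1}(\EE^\vee)$.

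(b) Let $(L,\sigma_1,\sigma_2)$ be a $T$-point of $Z$. On the open subset of $T$ where $\sigma_1$ is fibrewise non-zero, it trivializes $L$. There $L\otimes\eta$ has no non-zero section on any fibre, so $\sigma_2=0$. The same holds with the indices exchanged. Thus $Z$ is the disjoint union of two copies of $S$, on which $\LL$ restricts to $\OO$ and to $\eta$. On both copies $V\otimes\LL\simeq\OO\oplus\eta$, and (\ref{excess}) gives $[Q]=[R^1\pi_*\eta]$.
\end{proof}

\section{Polyhedral covers}

We now apply the preceding results to bundles with finite monodromy. Let $\Pi$ be the fundamental group of a closed oriented surface of genus $g$. For a finite group $G$, we write $e(G)$ for the number of surjective homomorphisms $\Pi\to G$.

\subsection{Bundles with finite monodromy}
A \emph{$G$-cover} of a family $C\to S$ is a $G$-torsor $\tilde C\to C$ such that $\tilde C\to S$ has connected fibres. Fix such a cover. Each complex representation $\rho$ of $G$ gives a vector bundle $V_\rho$ on $C$ of fibre degree zero, whose pullback to $\tilde C$ is trivial.

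\begin{lemma}\label{Kclass}
Let $H\subset G$ be a subgroup of index prime to $p$. If $\rho|_H\simeq\rho'|_H$, then $[V_\rho]=[V_{\rho'}]$ in $K^0(C)_{(p)}$.
\end{lemma}

\begin{proof}
The two bundles have isomorphic pullbacks under $f:\tilde C/H\to C$. By the projection formula, $([V_\rho]-[V_{\rho'}])\cdot[f_*\OO]=0$. Classes of rank zero on a variety are nilpotent, so $[f_*\OO]$ is a unit in $K^0(C)_{(p)}$.
\end{proof}

\begin{lemma}\label{stable}
If $\rho$ is irreducible of dimension two, then $\mu(V_\rho)=0$.
\end{lemma}

\begin{proof}
We check the hypothesis of Proposition \ref{vanishing}. Suppose that $L^{-1}\to V_{\rho,s}$ is a non-zero map with $\deg L=0$. Its pullback to the connected curve $\tilde C_s$ is a non-zero map from a line bundle of degree zero to $\OO\otimes\CC^2$. That line bundle is therefore trivial, and its image is $\OO\otimes\ell$ for a line $\ell\subset\CC^2$. The image is $G$-stable, which contradicts the irreducibility of $\rho$.
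\end{proof}

\subsection{Moduli of covers}\label{moduli}
Let $C\to S$ be a family with $S$ connected, and let $Z(G)$ be the centre of $G$. The stack of $G$-covers of the base changes of $C$ is a $Z(G)$-gerbe over a finite \'etale $S$-scheme $T_G$ (see \cite[\S5]{DM69} and \cite{ACV03}). A fibre of $T_G\to S$ is the set of surjections $\Pi\to G$ up to conjugation, so that
\begin{equation}\label{degree}
\deg(T_G/S)=e(G)/[G:Z(G)].
\end{equation}
If $Z(G)$ is trivial, the family over $T_G$ has a $G$-cover. For a centre of order two we use the following substitute.

\begin{lemma}\label{gerbe}
Suppose that $|Z(G)|=2$ and that $p$ is odd. Then there is a finite \'etale map $T'\to T_G$ of constant degree prime to $p$ such that the family over $T'$ has a $G$-cover.
\end{lemma}

\begin{proof}
Let $\mathcal{T}\to T_G$ be the gerbe and $\tilde C\to\mathcal{T}$ the universal covering curve, of genus $\tilde g\geq2$. The bases of the fibrewise cohomology $\HH^1(\tilde C_t,\FF_3)$ form a torsor $Y\to\mathcal{T}$ under $\Gamma:=\GL_{2\tilde g}(\FF_3)$. Choose a Sylow $p$-subgroup $\Gamma_p$ of $\Gamma$ and set $T':=[Y/\Gamma_p]$. The map $T'\to\mathcal{T}$ is representable, finite and \'etale, with fibres $\Gamma/\Gamma_p$.

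A non-trivial automorphism of a curve of genus at least two acts non-trivially on its first cohomology with coefficients in $\FF_3$. So the generator of $Z(G)$ acts on a fibre through an element of order two in $\Gamma$. This element has no fixed point on $\Gamma/\Gamma_p$, because $\Gamma_p$ has odd order. Hence $T'$ has trivial inertia, and it is a finite \'etale $T_G$-scheme of degree $[\Gamma:\Gamma_p]/2$.
\end{proof}

\begin{proposition}[Trace relation]\label{trace}
Let $G\subset\GL_2(\CC)$ be a finite non-abelian group with $|Z(G)|\leq2$, and let $p\nmid|G|$. Then $e(G)\lambda_{g-1}=0$ in $\CH^{g-1}(S)_{(p)}$.
\end{proposition}

\begin{proof}
The inclusion $\rho:G\to\GL_2(\CC)$ is irreducible. In particular $|G|$ is even and $p$ is odd. Let $T'$ be as in Lemma \ref{gerbe}, or $T':=T_G$ if the centre is trivial. On the family over $T'$, Lemma \ref{Kclass} with $H=1$ shows that $[V_\rho]=2$ locally at $p$. Propositions \ref{split}(a) and \ref{invariance} and Lemma \ref{stable} now give
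$$(-1)^{g-1}\,2\lambda_{g-1}=\mu(\OO\oplus\OO)=\mu(V_\rho)=0\quad\text{in }\CH^{g-1}(T')_{(p)}.$$
Push this forward to $S$. By (\ref{degree}), the degree of $T'\to S$ is $e(G)$ times a unit of $\ZZ_{(p)}$.
\end{proof}

\subsection{Counting covers}\label{counting}
Let $I\subset\ZZ_{(p)}$ be the annihilator of $\lambda_{g-1}\in\CH^{g-1}(S)_{(p)}$. For an odd prime $n$, let $\mathrm{Dih}_n\subset\GL_2(\CC)$ be the dihedral group of order $2n$. Its centre is trivial.

\begin{lemma}\label{dihedral}
$e(\mathrm{Dih}_n)=n\,(2^{2g}-1)(n^{2g-2}-1)$.
\end{lemma}

\begin{proof}
There are $2^{2g}-1$ surjections $\epsilon:\Pi\to\{\pm1\}$. The lifts of $\epsilon$ to $\mathrm{Dih}_n=\FF_n\rtimes\{\pm1\}$ are the $1$-cocycles with values in $\FF_n(\epsilon)$. A lift fails to be surjective exactly when it is one of the $n$ coboundaries. The groups $\HH^0$ and $\HH^2$ of $\Pi$ with these coefficients vanish, so $\HH^1$ has dimension $2g-2$.
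\end{proof}

For the polyhedral groups we need only a congruence. It rests on the Frobenius--Mednykh formula \cite{Med78}
\begin{equation}\label{mednykh}
|\mathrm{Hom}(\Pi,G)|=\sum_\chi\frac{\chi(1)^2}{|G|}\left(\frac{|G|}{\chi(1)}\right)^{2g},
\end{equation}
where $\chi$ runs over the irreducible complex characters of $G$.

\begin{lemma}\label{congruence}
Let $G\subset\SL_2(\CC)$ be a finite group of order prime to $p$, and let $c$ be a prime dividing $|G|$ exactly once. Suppose that $b^{2g}-1\in I$ for every other prime divisor $b$ of $|G|$. Let $s$ be the number of subgroups of order $c$, and put $w:=\sum_{c\nmid\chi(1)}\chi(1)^2/|G|$. Then $(s-w)(c^{2g}-1)\in I$.
\end{lemma}

\begin{proof}
Modulo $I$, the integer $(|G|/\chi(1))^{2g}$ is $c^{2g}$ if $c\nmid\chi(1)$ and $1$ otherwise. As $\sum_\chi\chi(1)^2=|G|$, formula (\ref{mednykh}) gives
$$|\mathrm{Hom}(\Pi,G)|\equiv1+w(c^{2g}-1)\pmod I.$$
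On the other hand, $|\mathrm{Hom}(\Pi,G)|$ is the sum of $e(H)$ over all subgroups $H\subset G$. If $H$ is non-abelian, its centre lies in $\{\pm1\}$, so $e(H)\in I$ by Proposition \ref{trace}. If $H$ is abelian, it is cyclic, and $e(H)$ is divisible by $b^{2g}-1$ for every prime $b$ dividing $|H|$. Modulo $I$, only the trivial subgroup and the subgroups of order $c$ contribute. The sum is therefore congruent to $1+s(c^{2g}-1)$.
\end{proof}

\begin{corollary}\label{polyhedral}
If $p\geq7$ and $2^{2g}-1\in I$, then $3^{2g}-1\in I$ and $5^{2g}-1\in I$.
\end{corollary}

\begin{proof}
The binary tetrahedral group has order $24$, character degrees $1,1,1,2,2,2,3$, and four subgroups of order $3$. For $c=3$, the number $s-w=4-\frac{15}{24}=\frac{27}{8}$ is a unit of $\ZZ_{(p)}$. So $3^{2g}-1\in I$.

We may now apply Lemma \ref{congruence} with $c=5$ to the binary icosahedral group. It has order $120$, character degrees $1,2,2,3,3,4,4,5,6$, and six subgroups of order $5$. Here $s-w=6-\frac{95}{120}=\frac{125}{24}$ is again a unit.
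\end{proof}

\section{The order}

Two more ingredients go into Theorem \ref{mainresult}: an estimate at the prime $2$, where Proposition \ref{trace} does not apply, and a supply of group actions that detect $\lambda_{g-1}$.

\subsection{The prime two}
For a class $x\in K^0(S)$, let $s_j(x)\in\CH^j(S)$ be the $j$-th power sum of its Chern roots. Put $t_m:=\prod_pp^{\lfloor m/(p-1)\rfloor}$. Pappas's integral Riemann--Roch theorem \cite[\S2]{Pap07}, applied to a line bundle $M$ on a family, states that
\begin{equation}\label{pappas}
\frac{t_{j+1}}{j!}\,s_j(R\pi_*M)=\pi_*F_{j+1}\big(c_1(M),c_1(\omega)\big)\quad\text{in }\CH^j(S).
\end{equation}
Here $F_m(u,v)\in\ZZ[u,v]$ is $t_m$ times the degree $m$ part of $e^uv/(e^v-1)$.

\begin{lemma}\label{two}
Let $r:=\lfloor\log_2g\rfloor$. If a family $C\to S$ has a $\mathrm{Dih}_5$-cover, then $2^{2+2r}\lambda_{g-1}=0$ in $\CH^{g-1}(S)_{(2)}$.
\end{lemma}

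\begin{proof}
We work in $\CH^*(S)_{(2)}$. Let $\rho$ be an irreducible representation of $\mathrm{Dih}_5$ of dimension two, $\epsilon$ the sign character and $\eta:=V_\epsilon$. Then $\rho$ and $1\oplus\epsilon$ agree on a subgroup of index $5$. Lemmas \ref{Kclass} and \ref{stable}, together with Propositions \ref{invariance} and \ref{split}(b), give $2c_{g-1}(R^1\pi_*\eta)=0$.

Set $x:=[R\pi_*\OO]-[R\pi_*\eta]$, so that $c(R^1\pi_*\eta)=c(\EE^\vee)c(x)$. It remains to show that $2^{2+2r}c_i(x)=0$ for $1\leq i\leq g-1$. The polynomial $F_{j+1}(u,v)-F_{j+1}(0,v)$ is divisible by $u$, and $2c_1(\eta)=0$. So $s_j(x)$ is killed by $2t_{j+1}/j!$, by (\ref{pappas}). The $2$-adic valuation of this integer is $2$ plus the sum of the binary digits of $j$, which is at most $2+r$ for $j\leq g-1$. The claim follows from Newton's identity
$$i\,c_i(x)=\sum_{j=1}^i(-1)^{j-1}c_{i-j}(x)s_j(x)$$
and the inequality $v_2(i)\leq r$.
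\end{proof}

\subsection{Cyclic actions}
An action of $\ZZ/q$ on a curve $C$ of genus $g$ defines a map $B(\ZZ/q)\to\Mg$. The pullback of $\lambda_{g-1}$ is the Chern class
$$c_{g-1}\big(\HH^0(C,\omega)\big)\in\HH^{2g-2}(\ZZ/q,\ZZ)\simeq\ZZ/q.$$
Suppose that $q$ is a power of $p$. If this class has non-zero restriction to the subgroup of order $p$, then it is not divisible by $p$ and so has order $q$. In that case $q$ divides the order of $\lambda_{g-1}$ in $\HH^{2g-2}(\Mg,\ZZ)$, and we say that the action \emph{detects} $q$.

\begin{lemma}\label{genusone}
Let $q=p^k$ with $k\geq1$, and suppose that $2g-2=m\varphi(q)$ with $m\geq2$. If $p=2$, suppose also that $m$ is even. Then some action in genus $g$ detects $q$.
\end{lemma}

\begin{proof}
Choose $w_1,\ldots,w_m\in\FF_p^\times$ with sum zero. There is a connected $\ZZ/q$-cover $C$ of an elliptic curve with $m$ branch points and local monodromies $p^{k-1}w_i$; connectedness is arranged by sending a generator of the first homology of the elliptic curve to $1$. By Riemann--Hurwitz, $C$ has genus $g$. Its quotient by the subgroup $\ZZ/p$ is unramified over the elliptic curve and so has genus one. Thus $\HH^0(C,\omega)$ is the sum of one trivial and $g-1$ non-trivial characters of $\ZZ/p$, and its class $c_{g-1}$ is non-zero.
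\end{proof}

Now let $p$ be odd. Call a tuple $\mathbf{k}=(k_1,\ldots,k_n)$ in $\FF_p^\times$ \emph{admissible} if its sum is zero. The $p$-th power of an integer modulo $p^2$ depends only on its class modulo $p$, so we may define
$$f(\mathbf{k}):=\frac{k_1^p+\cdots+k_n^p}{p}\in\FF_p.$$
Note that $f(t\mathbf{k})=tf(\mathbf{k})$ for $t\in\FF_p^\times$.

\begin{lemma}\label{fermat}
A $\ZZ/p$-cover $C\to\PP^1$ of genus $g$ with local monodromies $\mathbf{k}$ detects $p$ if $f(\mathbf{k})\neq0$.
\end{lemma}

\begin{proof}
Lift the $k_i$ to integers with sum zero. By the Chevalley--Weil formula \cite{CW34}, there is a faithful character $\chi$ such that $\HH^0(C,\omega)$ is the sum of the $\chi^a$ for $1\leq a\leq p-1$, with multiplicities
$$m_a=-1+\sum_i\left(\frac{ak_i}{p}-\left\lfloor\frac{ak_i}{p}\right\rfloor\right)=-1-\sum_i\left\lfloor\frac{ak_i}{p}\right\rfloor.$$
Its class $c_{g-1}$ is $\big(\prod_aa^{m_a}\big)\big(\sum_am_a/a\big)c_1(\chi)^{g-1}$.

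For $k$ prime to $p$, the integers $ak-p\lfloor ak/p\rfloor$ are a permutation of $1,\ldots,p-1$. Computing their product modulo $p^2$ gives Lerch's congruence
$$\sum_{a=1}^{p-1}\frac1a\left\lfloor\frac{ak}{p}\right\rfloor\equiv\frac{k^p-k}{p}\pmod p.$$
Since $\sum_a1/a=0$ in $\FF_p$ and $\sum_ik_i=0$, we find that $\sum_am_a/a=-f(\mathbf{k})$.
\end{proof}

\begin{lemma}\label{genuszero}
Let $p$ be an odd prime with $(p-1)\mid2g$ and $(p,g)\neq(3,2)$. Then some action in genus $g$ detects $p$. If moreover $p\mid g$, then some action detects $p^2$.
\end{lemma}

\begin{proof}
For the first claim, we need an admissible tuple of length $n=2+2g/(p-1)\geq3$ with $f\neq0$. We have
$$\sum_{x=1}^{p-2}\big(1+x^p-(x+1)^p\big)=p-1-(p-1)^p\equiv p\pmod{p^2}.$$
So some admissible triple $(a,b,c)$ has $f(a,b,c)\neq0$. Appending $(1,-1)$ does not change $f$, and this settles all odd $n$. If $p\geq5$, the entries of the triple are not all equal, say $a\neq c$. For $t:=-c/a$, the tuple $(a,b,tb,tc)$ is admissible, and $f$ takes on it the value $(1+t)f(a,b,c)\neq0$. This settles all even $n$. If $p=3$, the case $n=4$ is excluded, and for even $n\geq6$ we start from $(1,1,1,1,1,1)$.

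For the second claim, write $2g=mp(p-1)$. Choose integers $w_1,\ldots,w_m$ prime to $p$ whose sum $w$ is also prime to $p$. Let $C\to\PP^1$ be a $\ZZ/p^2$-cover with local monodromies
$$1,\ -1-pw,\ pw_1,\ \ldots,\ pw_m.$$
It has genus $g$ by Riemann--Hurwitz. Its quotient by the subgroup $\ZZ/p$ is a cover of $\PP^1$ with two branch points, hence a rational curve. Over this curve, the local monodromies of $C$ are $1$, $-1$, and each $w_i$ repeated $p$ times. The value of $f$ on this tuple is $w\neq0$, so Lemma \ref{fermat} applies.
\end{proof}

\subsection{The main result}
The integers $D_n$ and $\Delta_g$ are as in the introduction.

\begin{theorem}\label{mainresult}
Let $g\geq 2$ and let $N$ be the order of $\lambda_{g-1}$ in either $\CH^{g-1}(\Mg)$ or $\HH^{2g-2}(\Mg,\ZZ)$.
\begin{enumerate}[(a)]
\item The odd part of $N$ divides $D_{2g-2}\,\Delta_g$, and $v_2(N)\leq 4+3\lfloor\log_2 g\rfloor$.
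\item Let $p$ be an odd prime. Then $v_p(N)\geq\min\{2,v_p(D_{2g})\}$ unless $(p,g)=(3,2)$, and $v_p(N)\geq k$ whenever $\varphi(p^k)$ is a proper divisor of $2g-2$. Moreover $v_2(N)\geq v_2(2g-2)$.
\item Let $p\geq5$ be a prime such that $v_p(\Delta_g)=v_p(D_{2g})\leq2$ and $2g-2$ is not of the form $\varphi(p^k)$. Then $v_p(N)=v_p(D_{2g}D_{2g-2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The order in cohomology divides the order in the Chow group. So it suffices to prove (a) in the Chow group and (b) in cohomology.

\medskip\noindent\textit{Step 1.} We first replace $\Mg$ by a variety. Level three structures present $\Mg$ as the quotient of a variety by a finite group. By the construction of equivariant Chow groups \cite{EG98}, there is a connected variety $S$, open in a vector bundle over $\Mg$, such that $\CH^{g-1}(\Mg)\to\CH^{g-1}(S)$ is an isomorphism. An element of an abelian group vanishes if it vanishes locally at every prime. We may therefore bound the annihilator $I\subset\ZZ_{(p)}$ of \S\ref{counting} one prime at a time.

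\medskip\noindent\textit{Step 2.} Let $p$ be odd. By Dirichlet's theorem, there is an odd prime $n$ which is a primitive root modulo $p^2$. Then $v_p(n^{2g-2}-1)=v_p(D_{2g-2})$, so Proposition \ref{trace} and Lemma \ref{dihedral} give
\begin{equation}\label{prym}
(2^{2g}-1)D_{2g-2}\in I.
\end{equation}
We claim that $\Delta_gD_{2g-2}\in I$. If $p$ is $3$ or $5$, then $2$ is a primitive root modulo $p^2$. So $v_p(2^{2g}-1)=v_p(\Delta_g)$, and the claim is (\ref{prym}). If $p\geq7$ divides $D_{2g-2}$, then $2^{2g}-1\equiv3\pmod p$ is a unit, and $D_{2g-2}\in I$. If $p\geq7$ does not divide $D_{2g-2}$, then $2^{2g}-1\in I$, and Corollary \ref{polyhedral} gives $\Delta_g\in I$.

\medskip\noindent\textit{Step 3.} Let $p=2$ and $r:=\lfloor\log_2g\rfloor$. The family over $T:=T_{\mathrm{Dih}_5}$ has a $\mathrm{Dih}_5$-cover, so Lemma \ref{two} applies to it. By (\ref{degree}) and Lemma \ref{dihedral}, the degree of $T\to S$ is $(2^{2g}-1)(5^{2g-2}-1)/2$. Its valuation is $2+v_2(g-1)\leq2+r$. Pushing forward to $S$ gives $2^{4+3r}\in I$. This proves (a).

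\medskip\noindent\textit{Step 4.} Part (b) follows from Lemmas \ref{genusone} and \ref{genuszero}. For (c), note that a prime $p\geq5$ divides at most one of $D_{2g}$ and $D_{2g-2}$. If $k:=v_p(D_{2g-2})$ is positive, then $\varphi(p^k)$ divides $2g-2$, and it does so properly by hypothesis. Hence (b) gives $v_p(N)\geq v_p(D_{2g}D_{2g-2})$. The reverse inequality is (a).
\end{proof}

The condition on $\Delta_g$ in (c) is automatic for small primes and for small genera.

\begin{lemma}\label{smallprimes}
Let $p$ be an odd prime. If $p<241$ or $g\leq35$, then $v_p(\Delta_g)=v_p(D_{2g})$.
\end{lemma}

\begin{proof}
We may assume that $p\mid\Delta_g$. If $p\geq241$, the $72$ integers of the form $\pm2^a3^b5^c$ with absolute value at most $120$ are distinct roots of $x^{2g}-1$ modulo $p$. This forces $g\geq36$.

Suppose that $p<241$. Then one of $2$, $3$, $5$, $6$, $-2$ is a primitive root modulo $p$. Indeed, the least primitive root is at most $6$ except for $p=71$, $191$ and $239$, where $-2$ is a primitive root. Hence $(p-1)\mid2g$. Since $2^{p-1}\not\equiv1\pmod{p^2}$ for $p<1093$, we get $v_p(\Delta_g)\leq v_p(2^{2g}-1)=1+v_p(g)=v_p(D_{2g})$.
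\end{proof}

\begin{corollary}\label{growth}
Let $N$ be as in Theorem \ref{mainresult}.
\begin{enumerate}[(a)]
\item Let $p\geq5$ be a prime different from $2g-1$, and suppose that $p<241$ or $g\leq35$. Then $p\mid N$ if and only if $p-1$ divides $2g$ or $2g-2$.
\item We have $\log N=o(g)$ as $g\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{mainresult}(a), (b) and Lemma \ref{smallprimes}. For (b), the odd part of $D_{2g-2}$ divides $\Delta_{g-1}$, so $N\leq16g^3\Delta_{g-1}\Delta_g$. Moreover $\Delta_g$ divides $15g\cdot\gcd(2^{2g}-1,3^{2g}-1)$. Bugeaud, Corvaja and Zannier \cite{BCZ03} have shown that $\log\gcd(2^n-1,3^n-1)=o(n)$, and the claim follows.
\end{proof}

\begin{remark}
The integer $\Delta_g$ can exceed the odd part of $D_{2g}$. For example, $2$, $3$ and $5$ are squares modulo $241$, so $241$ divides $\Delta_{60}$ but not $D_{120}$. We do not know whether $\Delta_g$ can be replaced by $D_{2g}$ in Theorem \ref{mainresult}(a). The argument of Corollary \ref{polyhedral} stops at $c=5$, because a finite subgroup of $\SL_2(\CC)$ whose order has a prime factor $c\geq7$ is cyclic or binary dihedral.
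\end{remark}

\end{document}
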